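# Graded hierarchical equations of motion for certified open quantum dynamics in structured thermal environments at almost linear cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compressed form of the hierarchical equations of motion (HEOM) whose size and accuracy are guaranteed in advance. The tree tensor network HEOM of Chen and Franco rests on the hypothesis that the hierarchy has low rank. We prove this hypothesis. For a fixed dimensionless coupling and a fixed range of bath exponents, rank $\exp[O(\sqrt{\ln(1/\varepsilon)})]$ gives accuracy $\varepsilon$ on every tree, for every drive and for any number of bath features. We also bound the exact HEOM propagator uniformly in time, for as long as the bath decomposition is accurate, and derive two closures whose truncation error grows at most linearly in time. For Drude–Lorentz and Brownian baths at any fixed coupling and positive temperature, dynamics under a piecewise analytic drive up to time $T$ then costs $T\exp[O(\ln^{2/3}(T/\varepsilon))]$ operations. The best earlier general bound known to us for thermal bosonic baths is $\exp[O(\ln^3(T/\varepsilon))]$. The cost stays polynomial down to zero temperature. For zero-temperature super-Ohmic baths we obtain an influence functional of subpolynomial bond dimension, which answers a question of Vilkoviskiy and Abanin. All results are analytical.

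## I. Introduction

Predicting how a driven quantum system dephases and relaxes in a thermal environment is a basic task in spectroscopy, in the theory of charge and energy transfer, and in qubit design. For harmonic baths, the HEOM [1] solve this problem to all orders in the coupling. They expand the bath correlation function (BCF) in $K$ exponentials, or *features*, and attach a fictitious boson, or *bexciton* [2], to each. For an $M$-level system and depth $N$, the state has $M^2N^K$ entries. Structured spectra require large $K$. For a thermal bath, $K$ must also grow as the final time $T$ increases or the target error $\varepsilon$ decreases.

Filtering [3] and tensor networks [4] reduce this cost. Chen and Franco [5] decomposed the hierarchy on an arbitrary tree tensor network (TTN) and propagated it with the Dirac–Frenkel time-dependent variational principle (TDVP). Their storage is linear in $K$ at fixed rank. That small ranks suffice is a hypothesis, which they support numerically. Later work has supplied software [6] and better truncation criteria [7], but to our knowledge no a priori rank bound.

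A second obstacle is that truncated hierarchies can be unstable [8]. Changes of representation mitigate this [9]. Vadimov [10] proved that suitable deep truncations of a time-independent hierarchy are stable, provided the exact hierarchy is stable and gapped. Müller and Strunz [11] showed that a hierarchy whose decomposed BCF is a positive kernel is equivalent to a Lindblad model. Neither result bounds the cost of a simulation.

Two works do give such bounds. Write $\ell=\ln(T/\varepsilon)$. Vilkoviskiy and Abanin [12] obtained bond dimension $\sim T^4/\varepsilon^2$ for the influence functional of a zero-temperature Ohmic bath. They left open both finite temperature and the possibility of subpolynomial scaling for super-Ohmic baths. Trowbridge [13, Theorem 9] obtained a running time $e^{O(\ell^3)}$ for a broad class of thermal bosonic baths, and polynomial time for gapped baths at zero temperature.

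Here we prove that the hierarchy is compressible and give master equations that provably exploit this. We rotate the bexcitons into modes of geometrically decreasing importance, give each mode a *grade*, and truncate by total grade. For the class of baths simulated in Ref. [5], this leaves $e^{O(\ell^{2/3})}$ auxiliary density matrices, including all low-temperature corrections. That number grows more slowly than any power of $T/\varepsilon$.

Several ingredients have precedents:

- Lemma 1 below is the mechanism behind known bounds on the effect of BCF errors [14].
- Residual error bounds are standard for unitary dynamics [15].
- The rotation is a cluster-wise version of chain mapping, and it produces a non-diagonal hierarchy of the Ikeda–Scholes type [16].
- Weighted-degree truncation comes from sparse approximation [17].
- Quadrature on rotated contours is an established way to decompose the BCF [12, 18].
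- Closure by residual minimization over a time interval, and its relation to Kalman–Bucy filtering, is known in model reduction [19].

Section II gives the propagator bound, the rank bound and the master equations. Section III applies them to thermal baths, and Sec. IV concludes. The proofs are in the appendices.

## II. Theory

### A. Bexcitonic hierarchy and choice of metric

The system has a piecewise continuous Hamiltonian $H_S(t)$. It couples linearly to a thermal harmonic bath through a Hermitian operator $Q$ of norm $q$, and the initial state is a product. A continuous bath with BCF $C(t)$ is understood as a limit of finite baths whose BCFs converge in $L^1[0,T]$. We approximate $C$ by

$$
C_K(t)=\sum_{k=1}^Kc_ke^{\gamma_kt},\qquad C_K^*(t)=\sum_{k=1}^K\bar c_ke^{\gamma_kt},\qquad \Gamma_k=-\operatorname{Re}\gamma_k>0,
$$

and measure the error of the decomposition by

$$
\eta=4q^2T\int_0^T|C-C_K|\,dt. \tag{1}
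$$

The function $C_K$ need not be a positive kernel. If $C_K=C$, we set $\eta=0$ and allow $T=\infty$.

Let $Q^>$ and $Q^<$ denote left and right multiplication, and let $Q^\times=Q^>-Q^<$. The extended density operator $\Omega=\sum_{\vec n}\varrho_{\vec n}|\vec n\rangle$ starts at $\Omega(0)=\rho_S(0)|\vec0\rangle$ and obeys $\dot\Omega=\mathcal L\Omega$, with [2, 5]

$$
\mathcal L=-iH_S^\times(t)+\sum_k\Big[\gamma_ka_k^\dagger a_k+z_k^{-1}(c_kQ^>-\bar c_kQ^<)a_k^\dagger-z_kQ^\times a_k\Big]. \tag{2}
$$

The metric $z_k$ affects neither $\varrho_{\vec0}$ nor the exact tensor ranks. We choose

$$
z_k=\sqrt{(|c_k|+|\bar c_k|)/2},\qquad u_k=2qz_k .
$$

The superoperators multiplying $a_k^\dagger$ and $a_k$ then both have norm at most $u_k$. We use the Euclidean norm $\|\Omega\|^2=\sum_{\vec n}\|\varrho_{\vec n}\|_F^2$, in which the TDVP is formulated, and write $\|\cdot\|_1$ for the trace norm.

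### B. Stability of the exact hierarchy

Define the dimensionless coupling $G$ and the constant $Z$ by

$$
G=\sum_k\frac{u_k^2}{\Gamma_k^2}\min(1,\Gamma_kT),\qquad Z=\sqrt M\,e^{\eta+G}.
$$

**Theorem 1.** *For every drive and all $0\le t_0\le t\le T$, the propagator of Eq. (2) satisfies $\|U(t,t_0)\|\le Z$. Every absolutely continuous trajectory $\Psi$ of finite depth with $\Psi(0)=\Omega(0)$ satisfies*

$$
\big\|\rho_S(t)-\langle\vec0|\Psi(t)\rangle\big\|_1\le e^\eta-1+Z\int_0^t\|\dot\Psi-\mathcal L\Psi\|\,dt'. \tag{3}
$$

Here $\rho_S$ is the reduced state for the true bath. The proof is in Appendix A.

A direct energy estimate would give a constant growing exponentially in time, whereas $Z$ stays bounded while $\eta\le1$. Equation (3) also applies to the TDVP trajectories of Ref. [5]. Their residual, including the outflow beyond the retained depth, can be evaluated by tree contractions because $\mathcal L$ is a sum of products.

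### C. Graded bexcitons and tree tensor network ranks

Partition the features into *clusters* $I_j$. Each has a center $\zeta_j$ and a memory time $\tau_j$ such that

$$
|\gamma_k-\zeta_j|\le\frac1{4\tau_j}\qquad(k\in I_j). \tag{4}
$$

A *regular* cluster has $\operatorname{Re}\zeta_j=-1/\tau_j$. A *slow* cluster has $\zeta_j=0$ and $\tau_j=T<\infty$. Give each cluster an integer offset $h_j\ge0$, which may be large if the cluster is weakly coupled. Set

$$
h=\max_jh_j,\qquad W=\sum_j4^{h_j}\tau_j^2\sum_{k\in I_j}u_k^2. \tag{5}
$$

On $\mathbb C^{I_j}$ define $X_j=\operatorname{diag}(\gamma_k-\zeta_j)$ and the vectors $b_j^>=(c_k/z_k)$ and $b_j^<=(\bar c_k/z_k)$. Apply Gram–Schmidt to

$$
b_j^>,\ b_j^<,\ X_jb_j^>,\ X_jb_j^<,\ X_j^2b_j^>,\ X_j^2b_j^<,\ \dots
$$

The power $X_j^p$ contributes at most two new orthonormal modes. We say that they have *level* $p$ and *grade* $1+h_j+p$.

The span of these modes contains $b_j^>$ and $b_j^<$ and is invariant under $X_j$. The Fock space over all such modes is therefore invariant under $\mathcal L$, and we work in it from now on.

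Let $\hat E$ be the total grade, that is, the sum of the occupation numbers weighted by their grades. Let $P$ project onto the space $\mathcal V_\Lambda$ where $\hat E\le\Lambda$, for an integer $\Lambda\ge1$. This space holds at most $D(\Lambda)$ auxiliary matrices, where $D(\Lambda)$ counts the nonnegative integer solutions of

$$
\sum_j\sum_{p\ge0}\sum_{\sigma\in\{>,<\}}(1+h_j+p)\,n_{jp\sigma}\le\Lambda .
$$

**Theorem 2.**

*(a) For every drive and every $t\le T$, $\|2^{\hat E}\Omega(t)\|\le e^{\eta+19W}$. In particular, $\|\Omega-P\Omega\|\le2^{-\Lambda}e^{\eta+19W}$.*

*(b) Take any tree with the system indexes at its root. In the original bexciton indexes, every element of $\mathcal V_\Lambda$ is exactly a TTN on that tree, with ranks at most $D(\Lambda)$ and depths at most $\Lambda+1$.*

*(c) Suppose at most $n_0$ clusters have offset zero and at most $n_1$ share any one positive offset. Then*

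$$
\ln D(\Lambda)\le2\pi\sqrt{n_0\Lambda/3}+3n_1^{1/3}\Lambda^{2/3}. \tag{6}
$$

The proof is in Appendix B.

If the $\gamma_k$ lie in a fixed compact subset of the open left half-plane, a fixed number $n_0$ of regular clusters covers them. With all offsets zero, $W\le\frac{25}{16}\sum_ku_k^2/\Gamma_k^2$. Accuracy $\varepsilon$ is then reached at rank

$$
R\le\exp\Big(2\pi\sqrt{n_0\Lambda/3}\Big),\qquad\Lambda=\big\lceil\log_2(e^{\eta+19W}/\varepsilon)\big\rceil. \tag{7}
$$

This proves the compression hypothesis of Ref. [5]. The bound contains neither $K$, nor the tree, nor the drive. Time enters only through $\eta$.

### D. Master equations for the graded hierarchy

A small approximating space does not by itself give an algorithm, because the projected generator may be unstable. We give two closures that avoid this. Define

$$
\mathcal L_\Lambda=P\mathcal LP,\qquad F=(1-P)\mathcal LP,\qquad\nu=\max_k|\gamma_k|+3\Big(\sum_ku_k^2\Big)^{1/2}.
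$$

The outflow operator $F$ does not depend on the drive.

#### 1. Variational closure

The TDVP minimizes the residual at each instant. Equation (3) suggests minimizing it over the whole history instead:

$$
\mathcal J_t[\Phi]=\int_0^t\|\dot\Phi-\mathcal L\Phi\|^2dt',\qquad\Phi(t')\in\mathcal V_\Lambda,\quad\Phi(0)=\Omega(0). \tag{8}
$$

**Theorem 3.** *Let $\Psi(t)$ be the endpoint of the minimizer of $\mathcal J_t$. It obeys the time-local equations*

$$
\dot\Psi=(\mathcal L_\Lambda-\Sigma F^\dagger F)\Psi,\qquad
\dot\Sigma=\mathcal L_\Lambda\Sigma+\Sigma\mathcal L_\Lambda^\dagger+1-\Sigma F^\dagger F\Sigma,\qquad\Sigma(0)=0, \tag{9}
$$

*and $\min\mathcal J_t=\int_0^t\|F\Psi\|^2dt'$. For $\Lambda\ge h$ and $t\le T$,*

$$
\big\|\rho_S(t)-\langle\vec0|\Psi(t)\rangle\big\|_1\le e^\eta-1+Z\sqrt{t\min\mathcal J_t}\le e^\eta-1+Z\,t\,r_\Lambda, \tag{10}
$$

*where $r_\Lambda=\nu(\Lambda+1)2^{h-\Lambda}e^{\eta+19W}$. For every $\Lambda$ and $t\le T$, one has $\|\Psi(t)\|\le Z(1+c\sqrt t)$, with $c$ independent of $\Lambda$ and $t$.*

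The middle expression in Eq. (10) can be accumulated during a run as an error certificate. The last statement excludes exponential instability even for an unconverged truncation.

#### 2. Absorbing closure

The matrix $\Sigma$ is dense and depends on the drive. At the price of a deeper truncation, a diagonal damping term can replace it.

**Theorem 4.** *Suppose all clusters are regular. Set $Z_1=\sqrt M\,e^{\eta+32W}$ and $\theta=1/(200Z_1)$. Let $\delta>0$ and $\Lambda\ge h$ satisfy*

$$
\delta\,2^{\theta\Lambda}\ge6Z_1\nu(\Lambda+1)2^{h/2}. \tag{11}
$$

*Then, for every drive and $t\le T$, the solution of*

$$
\dot\Psi=\big(\mathcal L_\Lambda-\delta\,2^{\theta\hat E}\big)\Psi,\qquad\Psi(0)=\Omega(0), \tag{12}
$$

*satisfies $\|\rho_S(t)-\langle\vec0|\Psi(t)\rangle\|_1\le e^\eta-1+5Z_1^2\delta t$.*

Theorems 3 and 4 are proved in Appendix C.

#### 3. Remarks

The term $2^{\theta\hat E}$ is a single product over the graded modes. In the eigenbasis of $Q$, the bath part of Eq. (12) is one fixed matrix of size at most $D(\Lambda)$ for each pair of ket and bra indexes. It therefore defines a continuous-time matrix product state for the influence functional, with bond dimension at most $D(\Lambda)$, that works for all drives.

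The variational closure has the better dependence on coupling. It needs $\Lambda$ only linear in $G+W$, while Eq. (11) needs $\Lambda$ exponential in $W$. This difference lets us treat Ohmic baths at zero temperature.

## III. Application to thermal baths

### A. Model

We use units in which a characteristic bath frequency is 1. We assume that, for $t>0$, $C(t)$ is a sum of a fixed number of *ray integrals*

$$
\int_0^\infty f(x)\,e^{-(\kappa+e^{i\varphi}x)t}\,dx,\qquad|f(x)|\le f_0\frac{y^s}{(1+y)^{s+1}},\quad y=\kappa+|x|. \tag{13}
$$

Each ray has its own parameters, with $0\le\kappa\le1$ and $s\ge1$. The function $f$ is analytic and obeys the bound in a sector $|\arg x|<\varphi_0$, where $|\varphi|+\varphi_0<\pi/2$.

Appendix D verifies this form in the following cases, where $\beta$ is the inverse temperature:

- Sums of Drude–Lorentz and Brownian spectral densities have $s=1$ and $\kappa=\min(\kappa_0,1/\beta)$ for a constant $\kappa_0>0$. The other constants are uniform for $\beta\ge\beta_0>0$, including $\beta=\infty$.
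- The density $J(\omega)=\alpha\omega^{s_0}e^{-\omega}$ has $s=s_0$ if $\beta=\infty$ and $s_0\ge1$. It has $s=s_0-1$ if $\beta<\infty$ and $s_0\ge2$.
- The Ohmic case $s_0=1$ at finite $\beta$ has $s=1$.

Call a drive *piecewise analytic* if, on each interval $[m,m+1]$ with $m$ an integer, it extends analytically to $|t-m|\le4$ with a bound independent of $m$. Static Hamiltonians and sinusoidal drives qualify.

### B. Computational cost

Let $T\ge2$, $\varepsilon\le1/2$ and $\ell=\ln(T/\varepsilon)$. Let $\ell_*$ be the largest value of $\ln[2+\min(T,1/\kappa)]$ over the rays with $s=1$. If there is no such ray, set $\ell_*=1$. In all cases $\ell_*\le\ell$.

**Theorem 5.**

*(a) For a piecewise analytic drive, $\rho_S(t)$ can be computed on all of $[0,T]$ to trace-norm error $\varepsilon$ with*

$$
T\exp\Big[O\big(\ell^{2/3}+\sqrt{\ell\,\ell_*}\big)\Big] \tag{14}
$$

*operations. The implied constant is independent of the values of $\kappa$.*

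*(b) Suppose every ray has $s>1$ or a fixed $\kappa>0$. Then a single closure of the form (12), with $D=e^{O(\ell^{2/3})}$, achieves error $\varepsilon$ on $[0,T]$ for all drives, however strong or fast.*

The proof is in Appendix E. We count exact arithmetic operations and evaluations of elementary functions, of $f$, and of Taylor coefficients of the drive. The constants depend on $M$, $q$, the ray parameters and, in (a), the bound on the drive. Weak coupling is not assumed.

**Table I.** Rigorous bounds for a factorized initial state. Entries are operation counts unless stated otherwise.

| Bath | Earlier bound | This work |
|---|---|---|
| Drude–Lorentz and Brownian, fixed $\beta<\infty$ | $e^{O(\ell^3)}$, excluding the $1/\omega$ Drude tail [13] | $Te^{O(\ell^{2/3})}$ |
| The same, uniformly down to zero temperature | as above | $Te^{O(\ell^{2/3}+\sqrt{\ell\ln T})}$ |
| $s_0>1$ at $\beta=\infty$, or $s_0>2$ at fixed $\beta$ | $e^{O(\ell^3)}$ [13]; subpolynomial bond dimension left open [12] | $Te^{O(\ell^{2/3})}$; bond dimension $e^{O(\ell^{2/3})}$ |
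| $s_0=1$, fixed $\beta\le\infty$ | $e^{O(\ell^3)}$ [13]; bond dimension $T^4/\varepsilon^2$ at $\beta=\infty$ [12] | $Te^{O(\ell^{2/3}+\sqrt{\ell\ln T})}$ |

The first and third rows are $T(T/\varepsilon)^{o(1)}$. The third answers the question in Ref. [12], with accuracy measured, as it is there, on the reduced density matrix. The other two rows are $O(T^{c(\xi)}\varepsilon^{-\xi})$ for every $\xi>0$. For the zero-temperature Ohmic bath this improves the dependence on $\varepsilon$ in Ref. [12], but we do not claim a smaller power of $T$.

### C. Scope of the bounds

The bounds are asymptotic and cover the worst drive. For the thymine bath of Ref. [5], the Drude term alone contributes about $2\lambda_0/(\beta\gamma_0^2)\approx100$ to $G$ at long times. Our constants therefore do not explain the ranks near 60 observed there, and we make no claim about practical running times.

Theorem 2 shows that an accurate low-rank TTN exists. It does not show that the TDVP finds it; the guaranteed algorithms are those of Theorems 3–5. Both closures preserve trace and positivity only to within the stated error. Reference [13] also covers sub-Ohmic baths, band edges and correlated initial states, which we do not treat.

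## IV. Conclusion

We have given the compression of the HEOM a complete error analysis and used it to lower the known cost of open quantum dynamics. There are three advances. (1) The exact propagator is bounded uniformly in time, so a residual certifies any approximate trajectory. (2) At fixed coupling and spectral range, the extended density operator has subpolynomial rank on every tree, independently of the number of features. (3) Two stable closures turn this compressibility into algorithms. For Drude–Lorentz and Brownian environments, the cost is almost linear in time at positive temperature and polynomial at zero temperature.

Open directions include sub-Ohmic baths, lower bounds on the exponent $2/3$, and numerical tests of Eqs. (9) and (12) at truncations shallower than the proofs require.

## Appendix A: Proof of Theorem 1

We work in the interaction picture of $H_S$, which preserves both the trace norm and the Frobenius norm. For an interval $[t_0,t]$ define

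$$
\mathcal I_C=-\int_{t_0}^tdt'\int_{t_0}^{t'}dt''\,Q^\times(t')\big[C(t'-t'')Q^>(t'')-C^*(t'-t'')Q^<(t'')\big].
$$

Write $\langle X\rangle=\mathcal T[e^{\mathcal I_{C_K}}X]$, where $\mathcal T$ is time ordering. Inside these brackets the symbols $Q^\sigma(t')$ commute.

**Lemma 1.** *In the norm induced by the trace norm,*

$$
\|\langle Q^{\sigma_1}(t_1)\cdots Q^{\sigma_n}(t_n)\rangle\|\le e^\eta q^n,\qquad\|\langle1\rangle-\mathcal Te^{\mathcal I_C}\|\le e^\eta-1 .
$$

*Proof.* For a finite bath, Wick's theorem identifies $\mathcal T[e^{\mathcal I_C}Q^{\sigma_1}(t_1)\cdots Q^{\sigma_n}(t_n)]$ with a physical map. This map attaches the thermal bath at $t_0$, evolves unitarily, multiplies by $Q$ on the left or right at each $t_i$, and traces out the bath. Its norm is at most $q^n$. The time-ordered series converges absolutely and is continuous in $C\in L^1$, so the bound passes to continuous baths.

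Now write $e^{\mathcal I_{C_K}}=e^{\mathcal I_C}\sum_m(\mathcal I_{C_K}-\mathcal I_C)^m/m!$. By Eq. (1), the $m$th term contributes at most $q^n\eta^m/m!$. Summing gives both claims. ∎

Give a linear form $X=\sum_\sigma\int x_\sigma(t')Q^\sigma(t')\,dt'$ the weight $|X|=q\sum_\sigma\int|x_\sigma|$. Lemma 1 implies

$$
\|\langle X_1\cdots X_n\rangle\|\le e^\eta|X_1|\cdots|X_n|. \tag{A1}
$$

The propagator is

$$
U(t,t_0)=\Big\langle e^{\sum_kB_ka_k^\dagger}\;e^{(t-t_0)\sum_k\gamma_ka_k^\dagger a_k}\;e^{\sum_kA_ka_k}\Big\rangle, \tag{A2}
$$

where, with $\Theta_k=z_k^{-1}(c_kQ^>-\bar c_kQ^<)$,

$$
B_k=\int_{t_0}^te^{\gamma_k(t-t')}\Theta_k(t')\,dt',\qquad A_k=-z_k\int_{t_0}^te^{\gamma_k(t'-t_0)}Q^\times(t')\,dt' .
$$

To check Eq. (A2), use the derivatives

$$
\partial_tB_k=\gamma_kB_k+\Theta_k(t),\qquad\partial_tA_k=-z_ke^{\gamma_k(t-t_0)}Q^\times(t),\qquad\partial_t\mathcal I_{C_K}=-Q^\times(t)\sum_kz_kB_k,
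$$

$$
\partial_{t_0}B_k=-e^{\gamma_k(t-t_0)}\Theta_k(t_0),\qquad\partial_{t_0}A_k=z_kQ^\times(t_0)-\gamma_kA_k,\qquad\partial_{t_0}\mathcal I_{C_K}=-\sum_kA_k\Theta_k(t_0).
$$

Together with $ae^{Ba^\dagger}=e^{Ba^\dagger}(a+B)$ and $e^{Aa}a^\dagger=(a^\dagger+A)e^{Aa}$, they give $\partial_tU=\mathcal L(t)U$ and $\partial_{t_0}U=-U\mathcal L(t_0)$ entry by entry. The entries of $U(t,0)\Omega(0)$ are the usual auxiliary density matrices.

Put $r_k=u_k/\Gamma_k$ and $\lambda_k=e^{-\Gamma_k(t-t_0)}$. Then $|A_k|$ and $|B_k|$ are at most $r_k(1-\lambda_k)$. Each number-basis entry inside the brackets of Eq. (A2) is a polynomial in $A_k$, $B_k$ and $e^{\gamma_k(t-t_0)}$ with nonnegative coefficients. Equation (A1) and $\|\varrho\|_1\le\sqrt M\|\varrho\|_F$ therefore give

$$
\|U_{\vec m\vec n}\varrho\|_1\le\sqrt M\,e^\eta\|\varrho\|_F\prod_k\langle m_k|Y(r_k,\lambda_k)|n_k\rangle,
$$

where

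$$
Y(r,\lambda)=e^{r(1-\lambda)a^\dagger}\lambda^{a^\dagger a}e^{r(1-\lambda)a}=e^{r^2(1-\lambda)}\lambda^{(a^\dagger-r)(a-r)}. \tag{A3}
$$

The second form follows by displacing the identity $\lambda^{a^\dagger a}=\,:\!e^{(\lambda-1)a^\dagger a}\!:$. Since $(a^\dagger-r)(a-r)\ge0$, it shows that $\|Y\|\le e^{r^2(1-\lambda)}$. Using $1-\lambda_k\le\min(1,\Gamma_kT)$, we obtain, for every vector $\Phi$,

$$
\Big(\sum_{\vec m}\|(U\Phi)_{\vec m}\|_1^2\Big)^{1/2}\le Z\|\Phi\|. \tag{A4}
$$

In particular, $\|U\|\le Z$.

For a trajectory of finite depth, the equation for $\partial_{t_0}U$ gives

$$
\Psi(t)=U(t,0)\Psi(0)+\int_0^tU(t,t')(\dot\Psi-\mathcal L\Psi)(t')\,dt'. \tag{A5}
$$

Take the vacuum component, and apply Eq. (A4) and the second claim of Lemma 1. This proves Eq. (3). ∎

## Appendix B: Proof of Theorem 2

**(a)** Set $\tilde u_j^2=\sum_{k\in I_j}u_k^2$. The choice of metric gives

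$$
q\big(\|b_j^>\|+\|b_j^<\|\big)\le\sqrt2\,\tilde u_j. \tag{B1}
$$

Let $v$ be a mode of level $p$ in cluster $j$, and let $B_v=\sum_kv_k^*B_k$ with $t_0=0$. Within the cluster, the one-particle evolution is $e^{\zeta_jt}\sum_it^iX_j^i/i!$. The vector $v$ is orthogonal to $X_j^ib_j^\sigma$ for $i<p$. For both kinds of cluster,

$$
\|X_j\|\le\frac1{4\tau_j},\qquad\int_0^T|e^{\zeta_jt}|\frac{t^i}{i!}\,dt\le\tau_j^{i+1}.
$$

Hence

$$
|B_v|\le\sqrt2\,\tilde u_j\tau_j\sum_{i\ge p}4^{-i}=\frac{4\sqrt2}3\,\tilde u_j\tau_j4^{-p}.
$$

By Eqs. (A1) and (A2), the component of $\Omega(t)$ with occupations $(n_v)$ has norm at most $e^\eta\prod_v|B_v|^{n_v}/\sqrt{n_v!}$. Writing $E_v$ for the grade of $v$, we obtain

$$
\|2^{\hat E}\Omega\|^2\le\exp\Big(2\eta+\sum_v4^{E_v}|B_v|^2\Big).
$$

There are at most two modes per level, so

$$
\sum_v4^{E_v}|B_v|^2\le2\cdot4\cdot\frac{32}9\,W\sum_{p\ge0}4^{-p}=\frac{1024}{27}W\le38W .
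$$

**(b)** Let $a^\dagger(v)=\sum_kv_ka_k^\dagger$. The bexciton part of $\mathcal V_\Lambda$ is spanned by monomials in the operators $a^\dagger(X_j^pb_j^\sigma)$ acting on the vacuum, where each factor counts $1+h_j+p$ and the total is at most $\Lambda$.

A bond of the tree separates a set $I$ of features from all other indexes. Split each factor as $a^\dagger(v)=a^\dagger(v|_I)+a^\dagger(v|_{I^c})$ and expand. The part acting on $I$ is always a monomial in the restricted vectors with total grade at most $\Lambda$. There are $D(\Lambda)$ such monomials, so the rank across the bond is at most $D(\Lambda)$.

A tensor has an exact representation on a tree with ranks equal to its matrix ranks across the bonds [20]. Finally, every grade is at least 1, so no occupation exceeds $\Lambda$.

**(c)** At most $2n_0+2n_1E$ triples $(j,p,\sigma)$ have grade $E$. For any $x>0$, the generating function gives

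$$
\ln D\le x\Lambda-\sum_{E\ge1}(2n_0+2n_1E)\ln(1-e^{-xE})
=x\Lambda+\sum_{l\ge1}\frac1l\Big[\frac{2n_0}{e^{xl}-1}+\frac{2n_1}{4\sinh^2(xl/2)}\Big].
$$

This is at most $x\Lambda+\pi^2n_0/(3x)+2.5\,n_1/x^2$. Choosing $x=\pi\sqrt{n_0/(3\Lambda)}+2(n_1/\Lambda)^{1/3}$ gives Eq. (6). ∎

## Appendix C: Derivation of the closures

### 1. Residual of the projected solution

The term $H_S^\times$ commutes with $P$. The remainder $\mathcal L_B$ of $\mathcal L$ raises the grade by at most $h+1$. The total number of bexcitons is at most $\hat E$, so Eq. (B1) and the usual bounds on ladder operators give

$$
\|\mathcal L_B\Phi\|\le\nu\|(\hat E+1)\Phi\|. \tag{C1}
$$

The residual of $P\Omega$ is $P\mathcal L_B(1-P)\Omega-(1-P)\mathcal L_BP\Omega$. These two terms are orthogonal. They involve the disjoint grade ranges $\hat E>\Lambda$ and $\Lambda-h\le\hat E\le\Lambda$ of $\Omega$. Since $(E+1)2^{-E}$ is nonincreasing on the nonnegative integers, Theorem 2(a) gives

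$$
\|P\dot\Omega-\mathcal LP\Omega\|\le\nu\|(\hat E+1)\mathbf 1_{\hat E\ge\Lambda-h}\Omega\|\le r_\Lambda. \tag{C2}
$$

### 2. Proof of Theorem 3

The Riccati equation in Eq. (9) has a global solution, because $\Sigma$ stays positive semidefinite and is bounded above by the solution with $F=0$. Let $\Psi$ solve Eq. (9) with $\Psi(0)=\Omega(0)$. Fix $t$ and define $w$ on $[0,t]$ by

$$
\dot w=-\mathcal L_\Lambda^\dagger w+F^\dagger F\Phi,\qquad w(t)=0,\qquad\Phi=\Psi+\Sigma w .
$$

Substitution gives $\dot\Phi=\mathcal L_\Lambda\Phi+w$ and $\Phi(0)=\Omega(0)$. These are the Euler–Lagrange equations and boundary conditions of the strictly convex functional

$$
\mathcal J_t=\int_0^t\big(\|\dot\Phi-\mathcal L_\Lambda\Phi\|^2+\|F\Phi\|^2\big)\,dt'.
$$

So $\Phi$ is the minimizer, and $\Phi(t)=\Psi(t)$. The same equations give

$$
\frac d{dt'}(w^\dagger\Sigma w)=\|w\|^2+\|F\Phi\|^2-\|F\Psi\|^2 .
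$$

The left side integrates to zero, which proves the formula for $\min\mathcal J_t$.

Apply Eq. (3) and the Cauchy–Schwarz inequality to $\Phi$. Since $\min\mathcal J_t\le\mathcal J_t[P\Omega]\le tr_\Lambda^2$, Eq. (10) follows.

Finally, the trial path $\max(1-t',0)\,\Omega(0)$ shows that $\min\mathcal J_t\le c^2$ for all $t$ and $\Lambda$. Equation (A5) then gives the norm bound. ∎

### 3. Proof of Theorem 4

We first show that $\|2^{\hat E}U2^{-\hat E}\|\le Z_1$.

Let $\hat p$ be the one-particle level operator of cluster $j$. The matrix $X_j$ raises the level by at most one, so $z^{-1}z^{\hat p}X_jz^{-\hat p}$ is a polynomial in $1/z$. Its norm is at most $1/(4\tau_j)$ on $|z|=1$. The maximum principle at $z=2$ gives $\|2^{\hat p}X_j2^{-\hat p}\|\le1/(2\tau_j)$.

Conjugating Eq. (A2) by $2^{\hat E}$ therefore has three effects in cluster $j$:

- The one-particle evolution over a time $t'$ becomes a matrix of norm at most $e^{-t'/(2\tau_j)}$.
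- The vectors $b_j^\sigma$ are multiplied by $2^{1+h_j}$.
- The norm of the annihilation vector $(z_k)$ does not increase.

Decompose the Fock space into sectors with a fixed number $N_j$ of bexcitons in each cluster. On such a sector, $\|a^\dagger(v)\|\le\|v\|\sqrt{N_j+1}$ and $\|a(v)\|\le\|v\|\sqrt{N_j}$. A one-particle map of norm at most $\lambda$ acts with norm at most $\lambda^{N_j}$.

Expand the two outer exponentials in Eq. (A2), and apply Lemma 1 and Eq. (B1). The blocks between sectors are bounded by the entries of $\sqrt M\,e^\eta\bigotimes_jY(r_j,\lambda_j)$, with

$$
r_j=2\tau_j\,2^{1+h_j}\sqrt2\,\tilde u_j,\qquad\lambda_j=e^{-(t-t_0)/(2\tau_j)}.
$$

Since $\sum_jr_j^2=32W$, Eq. (A3) proves the claim.

Regular clusters have $\Gamma_k\ge3/(4\tau_j)$, so $G\le16W/9$ and $Z\le Z_1$. Let $\Pi_m$ project onto grade $m$. The weighted and unweighted bounds together give

$$
2^{(m-E)/2}\|\Pi_mU\Pi_E\|\le Z_12^{-|m-E|/2}. \tag{C3}
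$$

Now let $V(E)=\delta2^{\theta E}$. Let $\Xi$ be the maximum of $2^{m/2}\|\Pi_m\Psi(t)\|$ over $m\le\Lambda$ and over $t$ in any finite interval $[0,t_1]\subset[0,T]$. By Eqs. (C1) and (11), and because $V(m)2^{-m/2}$ decreases with $m$,

$$
\|F\Psi\|\le\sqrt2\,\nu(\Lambda+1)2^{(h-\Lambda)/2}\,\Xi\le\frac{V(m)2^{-m/2}}{4Z_1}\,\Xi\qquad(0\le m\le\Lambda). \tag{C4}
$$

For each such $m$, Eq. (A5) applied to $e^{V(m)t}\Psi$ gives

$$
\Psi(t)=e^{-V(m)t}U(t,0)\Omega(0)+\int_0^te^{-V(m)(t-t')}U(t,t')\big[V(m)-V(\hat E)-F\big]\Psi(t')\,dt' .
$$

Apply $2^{m/2}\Pi_m$ and use Eqs. (C3) and (C4). The time integral supplies a factor of at most $1/V(m)$, so

$$
\Xi\le Z_1+Z_1\Xi\sum_{i\in\mathbb Z}2^{-|i|/2}|2^{\theta i}-1|+\frac\Xi4 .
$$

The sum is at most $\theta\ln2\sum_i|i|2^{-|i|/4}\le50\theta$. The middle term is thus at most $\Xi/4$, and $\Xi\le2Z_1$.

It follows that $\|V(\hat E)\Psi\|\le2\delta\Xi\le4\delta Z_1$. Equation (C4) at $m=0$ gives $\|F\Psi\|\le\delta/2$. The residual is therefore at most $5\delta Z_1$, and Eq. (3) completes the proof. ∎

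## Appendix D: Ray form of the model baths

Extend $J$ as an odd function. Then $C(t)=\int_{\mathbb R}S(\omega)e^{-i\omega t}d\omega$, with $S=J/(1-e^{-\beta\omega})$.

For Drude–Lorentz and Brownian terms, $J$ is rational, has no real poles, and is $O(1/|\omega|)$ at infinity. Choose $\kappa_0\le1$ and $\vartheta\le\pi/8$ so that no pole lies in the region $|\operatorname{Im}\omega|\le\kappa_0+|\operatorname{Re}\omega|\tan2\vartheta$. In this region $|J|=O(|\omega|/(1+|\omega|)^2)$.

Put $\kappa=\min(\kappa_0,1/\beta)$. On the set $|\operatorname{Im}z|\le1+|\operatorname{Re}z|$ one has $|1-e^{-z}|^{-1}=O(1+1/|z|)$. Hence $S$ is analytic for $|\operatorname{Im}\omega|\le\kappa+|\operatorname{Re}\omega|\tan2\vartheta$, and there

$$
|S|=O\big((|\omega|+1/\beta)/(1+|\omega|)^2\big).
$$

By Jordan's lemma, the contour can be moved to the two rays $\omega=-i\kappa\pm xe^{\mp i\vartheta}$. This gives Eq. (13) with $\varphi=\pm(\pi/2-\vartheta)$ and $\varphi_0=\vartheta/2$. The bound holds with $s=1$, because $y/\sqrt2\le|\omega|\le y$ in the sectors and $1/\beta=O(\kappa)$ for $\beta\ge\beta_0$. At $\beta=\infty$ only the right ray occurs.

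For $J=\alpha\omega^{s_0}e^{-\omega}$, rotate each half-axis separately, with $\kappa=0$. Near zero, $S=O(|\omega|^{s_0})$ at $\beta=\infty$ and $S=O(|\omega|^{s_0-1})$ at finite $\beta$. At infinity it decays exponentially.

For $s_0=1$ at finite $\beta$, first subtract $S(0)/(1+\omega^2)$. The difference vanishes linearly at zero on each half-axis. The subtracted Lorentzian gives two rays with $\kappa=1/2$.

## Appendix E: Proof of Theorem 5

### 1. Features

We use the following form of the trapezoidal error bound [21, Theorem 5.1]. Let a function be analytic in the strip $|\operatorname{Im}v|<\varphi_0$ and tend to zero uniformly at its ends. If its absolute integral on every horizontal line is at most $\mathcal M$, the trapezoidal rule with step $\Delta$ has error at most $2\mathcal M/(e^{2\pi\varphi_0/\Delta}-1)$.

Apply this to a ray integral with $x=e^v$, and put $\chi=\cos(|\varphi|+\varphi_0)$. We may take

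$$
\mathcal M(t)=f_0\int_0^\infty\frac{y^se^{-\chi yt}}{(1+y)^{s+1}}\,dx,\qquad\int_0^\infty\mathcal M(t)\,dt\le\frac{f_0}\chi .
$$

The node $x=e^{m\Delta}$ has coefficient $\Delta\,xf(x)$. Its term has $L^1$ norm at most $(f_0/\chi)\,\Delta\,x/(1+x)^2$. For $\Delta\le1$, the sum of $\Delta\,x$ over nodes with $x\le x_1$ is at most $2x_1$. Discarding the nodes outside $[x_0,1/x_0]$ therefore costs $O(x_0)$ in $L^1$.

Taking $x_0$ proportional to $\varepsilon/T$ and $\Delta$ proportional to $1/\ell$ gives $\eta\le\varepsilon/4$ with $K=O(\ell^2)$. Each node supplies one feature with $\bar c_k=0$ and a conjugate feature with $c_k=0$. They satisfy

$$
\chi y\le\Gamma_k\le|\gamma_k|\le y,\qquad u_k^2=O\Big(\frac{\Delta\,x\,y^s}{(1+y)^{s+1}}\Big),\qquad\mu:=\sum_k\frac{u_k^2}{\Gamma_k}=O(1).
$$

### 2. Clusters

Treat each ray and its conjugate separately. The shell $2^i\le y<2^{i+1}$ has

$$
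\sum u_k^2=O\big(\min(2^{i(s+1)},1)\big).
$$

Cutting it into intervals of length at most $\chi2^i/4$ gives $O(1)$ regular clusters with $\tau_j=O(2^{-i})$. Assign them the offsets

$$
h_j=\lfloor i/2\rfloor\quad(i\ge0),\qquad h_j=\lfloor(s-1)|i|/4\rfloor\quad(i<0).
$$

The shell then contributes $O(2^{-i})$ to $W$ if $i\ge0$, and $O(2^{-(s-1)|i|/2})$ if $i<0$. Also $h=O(\ell)$, $\nu=e^{O(\ell)}$ and $n_1=O(1)$.

Under the hypothesis of part (b), $W$ and $n_0$ are $O(1)$, and so are $Z_1$ and $1/\theta$. Take $\delta=\varepsilon/(10Z_1^2T)$. Then Eq. (11) holds with $\Lambda=O(\ell)$. Theorem 4 and Eq. (6) prove part (b).

For part (a), on each ray with $s=1$ collect the nodes with $y\le1/(4T)$ into a slow cluster. It contributes $T^2\sum u_k^2=O(1)$ to $W$ and $T\sum u_k^2/\Gamma_k=O(1)$ to $G$. Only $O(\ell_*)$ shells with $i<0$ remain on that ray.

Thus $G$, $W$ and $n_0$ are $O(\ell_*)$, uniformly in $\kappa$. Some $\Lambda=O(\ell)$ gives $ZTr_\Lambda\le\varepsilon/8$. Equation (6) then gives

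$$
\ln D(\Lambda+h+1)=O\big(\ell^{2/3}+\sqrt{\ell\,\ell_*}\big). \tag{E1}
$$

### 3. Time discretization

The fastest feature has a rate of order $T/\varepsilon$, so it remains to show that few time steps suffice. Assume without loss of generality that $T$ is an integer.

On each unit interval, replace $H_S$ by its Taylor polynomial of degree $O(\ell)$. This changes $\rho_S$ by at most $2T$ times the uniform error in $H_S$, and we make this change at most $\varepsilon/4$. The polynomials are uniformly bounded on $|t-m|\le2$.

For $|\psi|\le\chi/2$, with $\chi$ minimized over the rays, we have $\operatorname{Re}(e^{i\psi}\gamma_k)\le-\Gamma_k/2$. Every $\Phi$ of finite depth therefore satisfies

$$
\operatorname{Re}\big(e^{i\psi}\Phi^\dagger\mathcal L\Phi\big)\le2\|H_S\|\|\Phi\|^2+\sum_k\Big(2u_k\|a_k\Phi\|\|\Phi\|-\frac{\Gamma_k}2\|a_k\Phi\|^2\Big)\le2(\|H_S\|+\mu)\|\Phi\|^2. \tag{E2}
$$

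Consider the projected equation $\dot\Phi=\mathcal L_{\Lambda'}\Phi$, started at time $m$ from the projection of $\Omega(m)$. Its solution is entire in $t$. By Eq. (E2) and Theorem 2(a), it is bounded by $e^{O(\ell)}$, uniformly in $\Lambda'$, on the sector

$$
0<|t-m|<2,\qquad|\arg(t-m)|<\chi/2.
$$

By Eq. (E2) at $\psi=0$ and Eq. (C2), it converges to $\Omega$ on $[m,m+1]$ as $\Lambda'\to\infty$. Vitali's theorem shows that $P\Omega$ extends analytically to the sector with the same bound.

Subdivide $[m,m+1]$ at the points $m+2^{-i}$ for $i=1,\dots,n$. On each piece, replace $P\dot\Omega$ by its $L^2$ projection onto polynomials of degree at most $n$, and integrate. The projection preserves the mean, so the resulting path is continuous and agrees with $P\Omega$ at the mesh points.

Every piece except the first has a complex neighborhood of fixed relative width inside the sector. There, Cauchy's estimate and the geometric convergence of polynomial approximation to analytic functions bound the $L^2$ error of the derivative by $e^{O(\ell)-c'n}$, for a constant $c'>0$. On the first piece, the error is at most $2^{-n/2}\sup\|P\dot\Omega\|=2^{-n/2}e^{O(\ell)}$, by Eq. (C1).

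The same bounds control the error of the path itself, and $\|\mathcal LP\|=e^{O(\ell)}$. Some $n=O(\ell)$ therefore gives a continuous piecewise polynomial path with

$$
Z\sqrt{T\mathcal J_T}\le\varepsilon/4 .
$$

The algorithm minimizes $\mathcal J_T$ over all continuous piecewise polynomials of this degree on this mesh, with values in $\mathcal V_\Lambda$ and initial value $\Omega(0)$. The minimizer does at least as well as the path just constructed. By Eq. (3), its total error at every $t\le T$ is at most

$$
\varepsilon/4+(e^{\varepsilon/4}-1)+\varepsilon/4<\varepsilon .
$$

This is a linear least-squares problem. Its normal equations are positive definite, because zero residual and zero initial value force the zero path. They are block tridiagonal, with $O(T\ell)$ blocks of size $O(\ell M^2D(\Lambda))$. Since $\mathcal L$ maps $\mathcal V_\Lambda$ into $\mathcal V_{\Lambda+h+1}$, assembly and block elimination take $T\,\mathrm{poly}(\ell)\,D(\Lambda+h+1)^3$ operations. Equation (E1) gives Eq. (14). ∎
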